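# Resolving Monads, Univalently

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bicategory with Eilenberg-Moore objects, every monad comes from an adjunction. We determine what remains of this theorem in univalent foundations when the hypothesis is dropped. We show that every univalent bicategory embeds in a univalent bicategory of the same universe level in which all monads and comonads come from adjunctions. We also construct the free univalent completion of an arbitrary bicategory under Eilenberg-Moore objects. We prove that Eilenberg-Moore objects can always be added within the same universe if and only if a replacement principle for 2-types holds. Finally, we show that this principle is independent at every universe level, even in the presence of excluded middle.

## 1. Introduction

Many arguments about a monad begin by choosing a *resolution* of it, that is, an adjunction that induces it. For monads on categories, the Eilenberg-Moore and Kleisli categories provide resolutions. Street [Str72] extended this fact to 2-categories with Eilenberg-Moore objects.

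In a general bicategory, a monad need not have a resolution. In set-theoretic foundations this causes little trouble, since the missing Eilenberg-Moore objects can be added freely [LS02]. The objects of the resulting completion are the monads themselves, so the completion of a small 2-category is small.

### Foundations

We use **univalent foundations** [Uni13]. By this we mean Martin-Löf type theory with natural numbers and a cumulative hierarchy of univalent universes, each closed under propositional truncation. We assume no other higher inductive types, and no resizing or choice.

In this setting, van der Weide [Wei25] proved that every monad in a bicategory with Eilenberg-Moore objects has a resolution. He also showed that univalent categories have Kleisli objects. The latter requires a Rezk completion, which normally raises the universe level. The increase is avoided because the Kleisli category can be found inside the Eilenberg-Moore category.

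The same difficulty arises when we try to remove the hypothesis on Eilenberg-Moore objects. The completion of [LS02] is in general not univalent, since different monads can have equivalent Eilenberg-Moore objects. Presheaves give a univalent extension, but it lies in the next universe. We therefore ask how well the monads of a univalent bicategory can be resolved in a univalent extension of the *same* size. Table 1 gives the answer.

| Requirement on a univalent extension of a small univalent bicategory | Result |
|---|---|
| Small, and all its monads and comonads have resolutions | Always possible (Construction 4.2) |
| In addition, the comparison functors for monads have fully faithful left adjoints | Always possible (Theorem 4.3) |
| Free under Eilenberg-Moore objects, locally small, with objects in the next universe | Always possible (Proposition 5.2, Theorem 5.3) |
| Small, with Eilenberg-Moore objects | Equivalent to replacement for 2-types (Theorem 6.3), and independent at every level (Theorem 7.3) |

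*Table 1. Resolving monads in an extension*

The last row is unchanged if we only ask that idempotent monads have resolutions with conservative right adjoints. It is also unchanged if we ask for Kleisli objects. The counterexamples in our model are ordered monoids. The free completion exists for bicategories without any univalence assumption, and its proof also gives the Rezk completion of an arbitrary bicategory with its universal property (Corollary 5.4).

### Formalization

The results of this paper have not been checked in a proof assistant. Sections 2–6 are written in informal type theory. Section 7 takes place in classical set theory with inaccessible cardinals.

### Related work

Our starting point is [Wei25, Constructions 6.11 and 7.10], which uses the univalent Kleisli category of [ANST25]. That work has been extended to enriched categories [Wei24].

The classical free completion is due to Lack and Street [LS02], and Lauda [Lau06] used it to resolve monads. In Section 5 we follow Lack and Street in working inside presheaves and in showing that one step suffices. Ahrens, Frumin, Maggesi, Veltri, and van der Weide [AFM+21] showed that each *locally univalent* bicategory is weakly equivalent to a univalent one. Rezk completions with universal properties are known for categories [AKS15], monoidal categories [WMA22], enriched categories [Wei24], and topoi [WW26]. The univalent Karoubi envelope [LWA25] is a one-dimensional analogue of our completion.

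Section 3 generalizes a feature of the free adjunction of Schanuel and Street [SS86]: its identity 1-cells are connected to the other 1-cells by 2-cells in one direction only.

Type-theoretic replacement is due to Rijke [Rij17], who derived it from graph quotients. De Jong and Escardó [dJE23] proved that set replacement is equivalent to the existence of small set quotients. It is folklore that the $n$-th universe can be interpreted by $n$-types (compare [KS15]). That model refutes replacement for 2-types only in the first two universes. Maruyama [Mar26] restricts automorphism groups to obtain a universe of finite groupoids that is not closed under groupoid quotients. Our model also restricts fundamental groups, but it does so throughout a hierarchy of universes containing the natural numbers and all spheres.

### Overview

Section 2 collects the background. In Section 3 we show how to adjoin objects to a bicategory without creating new equivalences, and in Section 4 we use this to resolve all monads. The free completion is constructed in Section 5. We relate its size to replacement in Section 6, and we prove independence in Section 7. Section 8 concludes.

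## 2. Preliminaries

We follow the notation of [Wei25]. Composition $f\cdot g$ of 1-cells and $\theta\bullet\tau$ of 2-cells is diagrammatic, and whiskering is written $f\lhd\theta$ and $\theta\rhd g$. Outside Section 3 we leave associators, unitors, and compositors implicit. This only abbreviates equations between finitely many cells, and we never replace a bicategory by a strict one. We write $\mathsf B_0$ for the type of objects of $\mathsf B$, and $[\mathsf A,\mathsf C]$ for the bicategory of pseudofunctors, pseudotransformations, and modifications.

Fix a universe $\mathcal U$ with successor $\mathcal U^+$.

**Definition 2.1.** A type is **small** if it is equivalent to a type in $\mathcal U$, and **locally small** if its identity types are small. A bicategory is **locally small** if its types of 1-cells and 2-cells are small. It is **small** if its type of objects is small as well.

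By univalence, being small is a proposition. We tacitly transport small structures into $\mathcal U$.

A *weak equivalence* of categories is a fully faithful and essentially surjective functor. We use three facts from [AKS15].

- Every category has a weak equivalence to a univalent category in the next universe, called its Rezk completion.
- Precomposition with a weak equivalence is an adjoint equivalence on categories of functors into any univalent category.
- A functor between univalent categories is an adjoint equivalence if and only if it is a weak equivalence, and this is a proposition.

A bicategory is *locally univalent* if its hom-categories are univalent. It is *univalent* if, in addition, the canonical maps from identities of objects to adjoint equivalences are equivalences. We use the following facts from [AFM+21].

- The objects of a univalent bicategory form a 2-type.
- The bicategory $\mathsf{UnivCat}$ of univalent categories in $\mathcal U$ is univalent.
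- If $\mathsf C$ is univalent, then so are its duals, its full subbicategories, and every $[\mathsf A,\mathsf C]$.
- The points, paths, and 2-paths of a 2-type $X$ form a univalent bicategory $\Pi(X)$.

**Definition 2.2.** A pseudofunctor is an **embedding** if it is an adjoint equivalence on each hom-category. It is a **weak biequivalence** if it is a weak equivalence on each hom-category and each object of its codomain is merely equivalent to an object in its image.

An embedding between univalent bicategories induces equivalences on types of adjoint equivalences, and hence on identity types. So a weak biequivalence between univalent bicategories is an embedding and an equivalence on objects. We then call it a **biequivalence**.

Let $m$ be a monad on $x:\mathsf B$. We write $\mathsf{Alg}(w,m)$ for the category of algebras of the monad $-\cdot m$ on $\mathsf B(w,x)$. Dually, $\mathsf{Coc}(m,w)$ is the category of algebras of $m\cdot-$ on $\mathsf B(x,w)$, and its objects are called cocones.

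An *Eilenberg-Moore object* of $m$ is an object $a$ with $r:\mathsf{Alg}(a,m)$ such that $-\cdot r:\mathsf B(w,a)\to\mathsf{Alg}(w,m)$ is an adjoint equivalence for all $w$. A *Kleisli object* is an Eilenberg-Moore object in $\mathsf B^{\mathrm{op}}$.

**Definition 2.3.** A **resolution** of $m$ is an adjunction
$$l:x\to a,\qquad r:a\to x,\qquad \eta:\mathrm{id}_x\Rightarrow l\cdot r,\qquad \varepsilon:r\cdot l\Rightarrow\mathrm{id}_a$$
together with an isomorphism $l\cdot r\cong m$ of monads on $x$. The 2-cell $\varepsilon\rhd r$ makes $r$ an algebra, and the resulting functors $\mathsf B(w,a)\to\mathsf{Alg}(w,m)$ are the **comparison functors**. The resolution is **conservative** if each $-\cdot r:\mathsf B(w,a)\to\mathsf B(w,x)$ reflects isomorphisms. Resolutions of comonads are defined in $\mathsf B^{\mathrm{co}}$.

An Eilenberg-Moore object $r$ is the right adjoint of a resolution [Wei25, Construction 7.10]. This resolution is conservative, because forgetful functors from algebras reflect isomorphisms. Dually, a Kleisli object is the left adjoint of a resolution.

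The bicategory $\mathsf{UnivCat}$ has Eilenberg-Moore objects for monads [Wei25, Example 5.10], and dually for comonads. It also has Kleisli objects, which are Rezk completions of ordinary Kleisli categories [Wei25, Constructions 6.8 and 6.11]. These universal properties hold with respect to univalent categories in any universe.

Next we recall universal arrows [Fio06]. We include the proofs to show that no choice is needed.

**Definition 2.4.** Let $R:\mathsf C\to\mathsf D$ be a pseudofunctor. A **universal arrow** from $d:\mathsf D$ to $R$ is an object $c$ with a 1-cell $\kappa:d\to Rc$ such that the functor
$$(-)^*:\mathsf C(c,c')\to\mathsf D(d,Rc'),\qquad f^*=\kappa\cdot Rf,$$
is an adjoint equivalence for all $c'$.

**Lemma 2.5.** *Let $R:\mathsf C\to\mathsf D$ and $H:\mathsf A\to\mathsf D$ be pseudofunctors.*

1. *If $\mathsf C$ is univalent and $\mathsf D$ is locally univalent, then the type of universal arrows from $d$ to $R$ is a proposition.*
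2. *Given universal arrows $\kappa_a:Ha\to R(La)$ for all $a$, we can extend $L$ to a pseudofunctor and $\kappa$ to a pseudotransformation $H\Rightarrow L\cdot R$.*
3. *A pseudotransformation $H\Rightarrow L\cdot R$ with universal components is a universal arrow to $-\cdot R:[\mathsf A,\mathsf C]\to[\mathsf A,\mathsf D]$.*

*Proof.* (1) Given $(c,\kappa)$ and $(c',\kappa')$, universality yields 1-cells in both directions that are inverse up to isomorphism. We thus get an adjoint equivalence $f:c\to c'$ with $\kappa\cdot Rf\cong\kappa'$. By equivalence induction we may take $f$ to be the identity. Then $\kappa=\kappa'$ by local univalence, and universality is a proposition.

(2) For $h:a\to b$, apply the inverse of $(-)^*$ to $Hh\cdot\kappa_b$. This gives $Lh$ and an isomorphism $\kappa_h:Hh\cdot\kappa_b\cong(Lh)^*$. Since $(-)^*$ is bijective on 2-cells, the three pseudotransformation axioms for $\kappa$ determine the action of $L$ on 2-cells, its identitor, and its compositor. After applying $(-)^*$ and conjugating by the cells $\kappa_h$, each pseudofunctor axiom for $L$ becomes the same axiom for $H$.

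(3) Given $\sigma:H\Rightarrow M\cdot R$, we get $\bar\sigma_a:La\to Ma$ and isomorphisms $\theta_a:\bar\sigma_a^*\cong\sigma_a$. Requiring $\theta$ to be a modification determines invertible cells $\bar\sigma_h$. Their axioms follow from those of $\sigma$ as in (2). Moreover, a family of 2-cells between two pseudotransformations $L\Rightarrow M$ is a modification if and only if its image under $(-)^*$ is one. So the relevant functor is split essentially surjective and fully faithful. ∎

We write $\mathsf{Psh}(\mathsf B)$ for the univalent bicategory $[\mathsf B^{\mathrm{op}},\mathsf{UnivCat}]$.

**Proposition 2.6.** *The bicategory $\mathsf{Psh}(\mathsf B)$ has Kleisli objects for monads, and Eilenberg-Moore objects for monads and comonads. They are computed pointwise, and every pointwise universal cone or cocone is universal.*

*Proof.* Let $\mathsf D$ be the bicategory of monads in $\mathsf{UnivCat}$ and oplax monad morphisms. Let $R:\mathsf{UnivCat}\to\mathsf D$ assign identity monads. Universal arrows to $R$ are Kleisli objects.

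A monad $t$ on a presheaf $W$ gives a pseudofunctor $H:\mathsf B^{\mathrm{op}}\to\mathsf D$ with $Hx=(Wx,t_x)$. Its monad morphisms come from the naturality cells of $t$. A cocone for $t$ with vertex $V$ is the same as a pseudotransformation $H\Rightarrow V\cdot R$, and likewise for morphisms of cocones. Now apply Lemma 2.5(2) and (3). The other two cases use the dual lemma in the same way. ∎

## 3. Formal Identities

If we adjoin an object to a univalent bicategory, then each of its self-equivalences must come from a loop in the type of objects. Without higher inductive types we cannot simply add such loops. Instead, we give the object a new identity 1-cell, so that the old self-equivalences are no longer invertible. A 2-cell in one direction between the two identities allows adjunctions to survive.

Throughout this section we fix the following data:

- a locally univalent and locally small bicategory $\mathsf E$;
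- a small univalent bicategory $\mathsf B$, possibly empty, with an embedding $J:\mathsf B\to\mathsf E$;
- small 2-types $I^+$ and $I^-$, and a function $p:I\to\mathsf E_0$, where $I=I^++I^-$.

Path induction extends $p$ to a pseudofunctor $P:\Pi(I)\to\mathsf E$. It sends reflexivity to the identity, and its compositor at reflexivity is the unitor.

**Definition 3.1.** We define the cells of $\mathsf B[p]$, and their images $|{-}|$ in $\mathsf E$, as follows.

- The type of objects is $\mathsf B_0+I$. We put $|x|=Jx$ and $|i|=p(i)$. Objects in $\mathsf B_0$ are **old** and those in $I$ are **new**. A new object is **positive** or **negative** according to its summand.
- The type of 1-cells $s\to t$ is a coproduct. An **ordinary** 1-cell is a 1-cell $f:|s|\to|t|$ of $\mathsf E$, and we put $|f|=f$. A **formal** 1-cell, which exists only if $s$ and $t$ are new, is a path $f:s=_I t$, and we put $|f|=Pf$.
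- The **sign** $\operatorname{sg}f$ is $0$ if $f$ is ordinary. If $f$ is formal, it is $+1$ or $-1$ according to whether the endpoints of $f$ are positive or negative.
- There are no 2-cells $f\Rightarrow g$ if $\operatorname{sg}f>\operatorname{sg}g$. If $f$ and $g$ are both formal, a 2-cell is a path $\theta:f=g$, and $|\theta|=P\theta$. In the remaining cases, a 2-cell is a 2-cell $\theta:|f|\Rightarrow|g|$ of $\mathsf E$, and $|\theta|=\theta$.

All these case distinctions are eliminations from coproducts, so they are constructive. Parallel formal 1-cells have the same sign.

**Problem 3.2.** To make $\mathsf B[p]$ a bicategory and $|{-}|:\mathsf B[p]\to\mathsf E$ a pseudofunctor.

**Construction 3.3** (for Problem 3.2). The identity of an old object is the ordinary identity. The identity of a new object is the formal 1-cell $\mathsf{refl}$. In both cases $|\mathrm{id}_s|=\mathrm{id}_{|s|}$.

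Two formal 1-cells are composed by concatenation. Every other composite $f\cdot g$ is the ordinary 1-cell $|f|\cdot|g|$. Let $c_{f,g}:|f|\cdot|g|\cong|f\cdot g|$ be the compositor of $P$ in the first case, and the identity in the second.

The operations on 2-cells respect the condition on signs.

- For identities and vertical composition this is immediate.
- Whiskering with a formal 1-cell preserves the signs of source and target. Whiskering with an ordinary 1-cell makes both signs $0$.
- The source and target of an associator or unitor have the same sign.

Suppose that the result of one of these operations has formal source and target. Then all the 1-cells involved are formal. Indeed, a composite of 1-cells is formal only if its factors are, and signs are monotone along vertical composites. In this case we use the operation of $\Pi(I)$.

Otherwise the result is specified by its image in $\mathsf E$. We define that image by solving the corresponding pseudofunctor equation. For example,
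$$|\theta\bullet\tau|=|\theta|\bullet|\tau|,\qquad |\theta\rhd k|=c^{-1}\bullet(|\theta|\rhd|k|)\bullet c.$$
Likewise, the images of the associators, the unitors, and their inverses are those of $\mathsf E$ conjugated by $c$. The pseudofunctor equations now hold in all cases, either by definition or because $P$ is a pseudofunctor.

Each bicategory axiom equates two parallel 2-cells. If their source and target are formal, then all the 1-cells involved are formal, and the axiom holds in $\Pi(I)$. Otherwise it suffices to compare the images of the two sides. By the pseudofunctor equations, these are conjugates of the two sides of the same axiom in $\mathsf E$. ∎

**Proposition 3.4.** *The bicategory $\mathsf B[p]$ is small and univalent, and $J$ induces an embedding $\mathsf B\to\mathsf B[p]$.*

*Proof.* Smallness is clear. The structure on old objects is that of $\mathsf E$, so $J$ induces an embedding.

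An invertible 2-cell preserves signs. Hence an isomorphism in a hom-category lies either among the ordinary 1-cells or among the formal ones. Both of these full subcategories are univalent, so $\mathsf B[p]$ is locally univalent.

Let $f:s\to t$ be an adjoint equivalence with inverse $g$. If $s$ is new, then $f\cdot g\cong\mathrm{id}_s$ is formal, so $f$ and $g$ are formal and $t$ is new. The same argument applies if $t$ is new. So there are no adjoint equivalences between an old and a new object, and those between new objects are exactly the adjoint equivalences of $\Pi(I)$. Those between old objects correspond to the adjoint equivalences of $\mathsf B$. Since $\mathsf B$ and $\Pi(I)$ are univalent, the type $\sum_t(s\simeq t)$ is contractible for each $s$, as required. ∎

**Example 3.5.** Let $p:I\to X$ be a map from a small 2-type to a locally small 2-type. Take $\mathsf B$ empty, take $\mathsf E=\Pi(X)$, and declare all of $I$ negative. We denote the resulting small univalent bicategory by $\mathsf M(p)$.

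For $i:I$, let $e_i:i\to i$ be the *ordinary* 1-cell $\mathsf{refl}_{p(i)}$. Since $i$ is negative, the identity monad on $p(i)$ lifts to a monad structure on $e_i$. All 2-cells between ordinary 1-cells are invertible, so this monad is idempotent.

In particular, let $G$ be a group in $\mathcal U$ and let $BG:\mathcal U^+$ be the pointed connected type of $G$-torsors, whose loop space is $G$. For $p:1\to BG$, we write $\mathsf M_G$ for $\mathsf M(p)$. It has one object. Its 1-cells form the monoid obtained from $G$ by adjoining a new unit $1$. Its only non-identity 2-cell is $1\Rightarrow e$, where $e$ is the unit of $G$.

The monad $e$ has no resolution in $\mathsf M_G$. Indeed, if $l\cdot r$ is ordinary, then so is $r\cdot l$, and there is no 2-cell $r\cdot l\Rightarrow1$.

## 4. Resolutions in the Same Universe

Example 3.5 shows that resolving a monad may require an extension. We now construct one that does not leave the universe.

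**Problem 4.1.** Given a small univalent bicategory $\mathsf B$, to construct a small univalent bicategory $\mathsf{Res}(\mathsf B)$, an embedding $\mathsf B\to\mathsf{Res}(\mathsf B)$, and a resolution of every monad and every comonad in $\mathsf{Res}(\mathsf B)$.

**Construction 4.2** (for Problem 4.1). Let $\mathsf E=\mathsf{Psh}(\mathsf B)$. It is locally small because $\mathsf B$ is small. Let $J$ be the Yoneda embedding $y$ [AFM+21].

We define types $I_k:\mathcal U$ and functions $p_k:I_k\to\mathsf E_0$ by recursion on $k:\mathbb N$. Put $I_0=\mathsf B_0$ and $p_0=y$. Put $I_{k+1}=I_{k+1}^++I_{k+1}^-$, where
$$I_{k+1}^+=\sum_{i:I_k}\{\text{monads on }p_k(i)\},\qquad I_{k+1}^-=\sum_{i:I_k}\{\text{comonads on }p_k(i)\}.$$
The function $p_{k+1}$ assigns the Eilenberg-Moore objects of Proposition 2.6.

The monads on a fixed object of $\mathsf E$ form a small 1-type, and so do the comonads. Hence every $I_k$ is a small 2-type. Let $I^\pm=\sum_k I^\pm_{k+1}$, let $p$ be given by the $p_{k+1}$, and define $\mathsf{Res}(\mathsf B)=\mathsf B[p]$. Its type of objects is equivalent to $\sum_kI_k$. Proposition 3.4 provides smallness, univalence, and the embedding.

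Let $m$ be a monad in $\mathsf{Res}(\mathsf B)$ on an object $s:I_k$. If its 1-cell is formal, then its unit is a path and hence invertible. The unit is then an isomorphism from the identity monad to $m$, and we take the identity adjunction.

Suppose that its 1-cell is ordinary. The unit $\mathrm{id}_s\Rightarrow m$ shows that $s$ is not positive. Let $a=(s,|m|):I^+_{k+1}$. Then $|a|$ is the Eilenberg-Moore object of the monad $|m|$, so we have a resolution $(l,r,\eta,\varepsilon)$ of $|m|$ in $\mathsf E$. Regard $l:s\to a$ and $r:a\to s$ as ordinary 1-cells. Since
$$\operatorname{sg}\mathrm{id}_s\le0=\operatorname{sg}(l\cdot r),\qquad \operatorname{sg}(r\cdot l)=0<\operatorname{sg}\mathrm{id}_a,$$
both $\eta$ and $\varepsilon$ are 2-cells of $\mathsf{Res}(\mathsf B)$. The isomorphism $l\cdot r\cong m$ and its inverse are 2-cells between ordinary 1-cells. The triangle equalities and the laws of a monad morphism equate 2-cells with ordinary target, so they follow from the corresponding equations in $\mathsf E$.

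For comonads, reverse all 2-cells and interchange positive and negative. ∎

These resolutions have a large part of the universal property of Eilenberg-Moore objects.

**Theorem 4.3.** *Every small univalent bicategory $\mathsf B$ embeds in the small univalent bicategory $\mathsf{Res}(\mathsf B)$, in which all monads and comonads have resolutions. Moreover, the following hold.*

1. *For each monad $m$ and object $w$ of $\mathsf{Res}(\mathsf B)$, the comparison functor $\mathsf{Res}(\mathsf B)(w,a)\to\mathsf{Alg}(w,m)$ has a fully faithful left adjoint. It is an adjoint equivalence if $w$ belongs to $\mathsf B$.*
2. *The embedding preserves all Eilenberg-Moore objects that exist in $\mathsf B$.*

*Proof.* (1) If $m$ is formal, then it is isomorphic to an identity monad and the claim is clear. Let $m$ be an ordinary monad on $s$.

Since $s$ is not positive, every $f:w\to s$ has sign at most $0$. An action $f\cdot m\Rightarrow f$ forces this sign to be $0$. So all algebras are ordinary, and $|{-}|$ identifies $\mathsf{Alg}(w,m)$ with $\mathsf{Alg}(|w|,|m|)$. The comparison functor becomes
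$$\mathsf{Res}(\mathsf B)(w,a)\xrightarrow{\ |-|\ }\mathsf E(|w|,|a|)\xrightarrow{\ \simeq\ }\mathsf{Alg}(|w|,|m|).$$
Since $a$ is positive, every $k:w\to a$ has sign at least $0$. Thus for ordinary $h$, the 2-cells $h\Rightarrow k$ are exactly the 2-cells $h\Rightarrow|k|$ of $\mathsf E$, naturally in $h$ and $k$. This says that the fully faithful inclusion of the ordinary 1-cells is left adjoint to $|{-}|$. If $w$ is old, then all 1-cells $w\to a$ are ordinary, and $|{-}|$ is an adjoint equivalence.

(2) By definition, $y$ sends an Eilenberg-Moore object to a pointwise universal cone. That cone is universal in $\mathsf E$ by Proposition 2.6. For old $x$ and arbitrary $w$, we have $\mathsf{Res}(\mathsf B)(w,x)=\mathsf E(|w|,yx)$, compatibly with postcomposition. Hence the cone is universal in $\mathsf{Res}(\mathsf B)$. ∎

A functor with a fully faithful left adjoint is an equivalence exactly when it reflects isomorphisms. So conservativity is all that these resolutions lack. We determine its strength in Section 6.

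## 5. The Free Completion

In this section we add Eilenberg-Moore objects freely. As in [LS02], it is convenient to treat Kleisli objects and then dualize.

Let $\mathsf B$ be a locally small bicategory whose hom-categories have small Rezk completions. This covers every locally small, locally univalent bicategory. It also covers *every* bicategory once $\mathcal U$ is chosen large enough.

Apply Lemma 2.5 to the inclusion of univalent categories into categories. Parts (2) and (3) give a presheaf $yx:\mathsf{Psh}(\mathsf B)$, whose value at $w$ is the Rezk completion of $\mathsf B(w,x)$, and a universal arrow $\mathsf B(-,x)\to yx$. A second use of (2) makes $y$ a pseudofunctor. Together with the bicategorical Yoneda lemma [JY21, Chapter 8], whose two directions are given by explicit formulas, this yields
$$\mathsf{Psh}(\mathsf B)(yx,V)\simeq V(x),\tag{1}$$
pseudonaturally in $x$ and $V$. Taking $V=yx'$ shows that $y$ is a weak equivalence on hom-categories. In particular, $y$ is an embedding if $\mathsf B$ is locally univalent.

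For a monad $m$ on $x$, let $k_m:yx\to K(m)$ be the Kleisli object of $ym$. Writing $V(x)^{V(m)}$ for the category of algebras of $V(m)$, we obtain
$$\mathsf{Psh}(\mathsf B)(K(m),V)\simeq\mathsf{Coc}(ym,V)\simeq V(x)^{V(m)}.\tag{2}$$
Both (1) and (2) remain valid if $V$ takes values in a larger universe, because the pointwise universal properties do.

**Definition 5.1.** The bicategory $\mathsf{Kl}(\mathsf B)$ is the full subbicategory of $\mathsf{Psh}(\mathsf B)$ on the presheaves that are merely equal to some $K(m)$. We put $\mathsf{EM}(\mathsf B)=\mathsf{Kl}(\mathsf B^{\mathrm{op}})^{\mathrm{op}}$.

The identity monads show that $y$ factors through $\mathsf{Kl}(\mathsf B)$.

**Proposition 5.2.** *The bicategory $\mathsf{Kl}(\mathsf B)$ is univalent, locally small, and closed under Kleisli objects in $\mathsf{Psh}(\mathsf B)$. If $\mathsf B_0$ lies in $\mathcal U^+$, then so does $\mathsf{Kl}(\mathsf B)_0$.*

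*Proof.* Univalence and the last claim follow from the definition. Smallness is a proposition, so local smallness follows from (2).

Let $k:W\to W'$ be the Kleisli object in $\mathsf{Psh}(\mathsf B)$ of a monad on $W:\mathsf{Kl}(\mathsf B)$. Membership of $W'$ in $\mathsf{Kl}(\mathsf B)$ is a proposition, so we may assume that $W=K(m)$. Both $k_m$ and $k$ are left adjoints and pointwise essentially surjective. Hence the same holds for $l=k_m\cdot k:yx\to W'$.

Let $t$ be the monad on $yx$ induced by $l$ and its right adjoint. The counit makes $l$ a cocone for $t$. For each $w$, the induced functor from the ordinary Kleisli category of $t_w$ to $W'(w)$ is essentially surjective, and it is fully faithful by adjointness. So $W'(w)$ is a Rezk completion of that Kleisli category. The cocone is therefore pointwise universal, and hence universal.

Since $y$ is a weak equivalence on hom-categories, there merely is a 1-cell $m'$ with $ym'\cong t$. By full faithfulness, the monad structure of $t$ lifts to $m'$. Lemma 2.5(1) now gives $W'=K(m')$. ∎

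Write $[\mathsf A,\mathsf C]_{\mathsf{Kl}}$ and $[\mathsf A,\mathsf C]_{\mathsf{EM}}$ for the full subbicategories on the pseudofunctors that preserve Kleisli objects and Eilenberg-Moore objects, respectively.

**Theorem 5.3.** *Let $\mathsf C$ be a univalent bicategory in any universe. If $\mathsf C$ has Kleisli objects, then restriction along $y$ is a biequivalence*
$$[\mathsf{Kl}(\mathsf B),\mathsf C]_{\mathsf{Kl}}\to[\mathsf B,\mathsf C].$$
*Dually, if $\mathsf C$ has Eilenberg-Moore objects, then restriction is a biequivalence $[\mathsf{EM}(\mathsf B),\mathsf C]_{\mathsf{EM}}\to[\mathsf B,\mathsf C]$.*

*Proof.* Let $\mathsf P$ be the bicategory of presheaves on $\mathsf B$ with values in a universe containing $\mathcal U$ and the hom-categories of $\mathsf C$. For $F:\mathsf B\to\mathsf C$, define $N_F:\mathsf C\to\mathsf P$ by $N_Fd=\mathsf C(F-,d)$. Then (2) reads
$$\mathsf P(K(m),N_Fd)\simeq\mathsf{Coc}(Fm,d).\tag{3}$$

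*Extending pseudofunctors.* Let $Fx\to c$ be the Kleisli object of $Fm$. By (3), it corresponds to a 1-cell $K(m)\to N_Fc$, and its universal property says that this 1-cell is a universal arrow. So every $W:\mathsf{Kl}(\mathsf B)$ merely has a universal arrow to $N_F$. By Lemma 2.5(1), the truncation can be removed. Lemma 2.5(2) then gives $L:\mathsf{Kl}(\mathsf B)\to\mathsf C$ with pseudonatural equivalences
$$\mathsf C(LW,d)\simeq\mathsf P(W,N_Fd).$$
By (1), we have $\mathsf C(L(yx),d)\simeq\mathsf C(Fx,d)$, pseudonaturally in $x$ and $d$. Thus $y\cdot L\simeq F$ by the Yoneda lemma.

Let $W'$ be the Kleisli object of a monad $t$ in $\mathsf{Kl}(\mathsf B)$. The equivalences above identify the functor $\mathsf C(LW',d)\to\mathsf{Coc}(Lt,d)$ with $\mathsf P(W',N_Fd)\to\mathsf{Coc}(t,N_Fd)$. The latter is an equivalence, because $W'$ is computed pointwise by Proposition 5.2. So $L$ preserves Kleisli objects.

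*Describing 1-cells out of $GW$.* Now let $G,H:\mathsf{Kl}(\mathsf B)\to\mathsf C$, where $G$ preserves Kleisli objects, and put $F=y\cdot G$. By (1), a 1-cell $W\to N_Fd$ amounts to 1-cells $\varphi_v:Fx\to d$ for all $v:yx\to W$, functorial in $v$, with coherent isomorphisms $\varphi_{yh\cdot v}\cong Fh\cdot\varphi_v$. We call such data a *family*. We claim that the functor
$$\mathsf C(GW,d)\to\mathsf P(W,N_Fd),\qquad f\mapsto(Gv\cdot f)_v,\tag{4}$$
is an adjoint equivalence. This is a proposition, so we may assume that $W=K(m)$. The composite of (4) with (3) then sends $f$ to the cocone $Gk_m\cdot f$. It is an equivalence because $G$ preserves this Kleisli object, and the claim follows.

*Extending pseudotransformations.* Let $\sigma:y\cdot G\Rightarrow y\cdot H$. The 1-cells $\sigma_x\cdot Hv$ form a family, with isomorphisms given by the cells $\sigma_h$. By (4), we obtain $\bar\sigma_W:GW\to HW$ and an isomorphism of families
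$$\theta_v:Gv\cdot\bar\sigma_W\cong\sigma_x\cdot Hv.$$
For $k:W\to W'$, define $\bar\sigma_k:Gk\cdot\bar\sigma_{W'}\cong\bar\sigma_W\cdot Hk$ by requiring
$$Gv\lhd\bar\sigma_k=\theta_{v\cdot k}\bullet(\theta_v\rhd Hk)^{-1}\quad\text{for all }v.$$
The right-hand side is an isomorphism of families, so this determines $\bar\sigma_k$ by (4).

By (4), the pseudotransformation axioms may be checked after whiskering with each $Gv$. Naturality in $k$ follows from naturality of $\theta_v$ in $v$. The identity axiom is immediate. In the composition axiom for $k$ and $k'$, the two middle terms $(\theta_{v\cdot k}\rhd Hk')^{\mp1}$ cancel.

Taking $v=\mathrm{id}_{yx}$ gives isomorphisms $\theta_{\mathrm{id}}:\bar\sigma_{yx}\cong\sigma_x$. Since $\theta$ is a morphism of families, we have $\theta_{yh}=(Fh\lhd\theta_{\mathrm{id}})\bullet\sigma_h$. Substituting this into the definition of $\bar\sigma_{yh}$ gives the modification axiom for these isomorphisms. Hence $\bar\sigma$ restricts to $\sigma$ up to isomorphism.

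*Extending modifications.* Let $\tau,\tau':G\Rightarrow H$, and let $\Gamma$ be a modification between their restrictions. Any extension $\bar\Gamma$ must satisfy
$$(Gv\lhd\bar\Gamma_W)\bullet\tau'_v=\tau_v\bullet(\Gamma_x\rhd Hv).\tag{5}$$
Since $\Gamma$ is a modification, the cells $\tau_v\bullet(\Gamma_x\rhd Hv)\bullet(\tau'_v)^{-1}$ form a morphism of families. So (5) has a unique solution by (4). Taking $v=\mathrm{id}$ shows that it extends $\Gamma$.

For the modification axiom at $k$, write out (5) for $v\cdot k$ and expand $\tau_{v\cdot k}$ and $\tau'_{v\cdot k}$. Apply (5) for $v$, and cancel $\tau'_v\rhd Hk$. What remains is the required axiom whiskered with $Gv$, which suffices by (4).

Thus restriction is an essentially surjective embedding between univalent bicategories. ∎

Let $\mathsf{RC}(\mathsf B)$ be the full subbicategory of $\mathsf{Psh}(\mathsf B)$ on the presheaves merely equal to some $yx$.

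**Corollary 5.4.** *The pseudofunctor $y:\mathsf B\to\mathsf{RC}(\mathsf B)$ is a weak biequivalence to a univalent bicategory. For every univalent $\mathsf C$, restriction $[\mathsf{RC}(\mathsf B),\mathsf C]\to[\mathsf B,\mathsf C]$ is a biequivalence. If $F:\mathsf B\to\mathsf C$ is a weak biequivalence, then its extension is a biequivalence, and so $\mathsf C_0\simeq\mathsf{RC}(\mathsf B)_0$.*

*Proof.* The first claim holds by construction. For the second, repeat the proof of Theorem 5.3 using only identity monads. Their Kleisli objects exist in every bicategory and are preserved by every pseudofunctor.

For the third, let $L$ extend $F$. Both $y$ and $y\cdot L\simeq F$ are weak equivalences on hom-categories. Hence $L$ is a weak equivalence on the hom-category from $yx$ to $yx'$. This is a proposition, so it holds for all pairs of objects. Finally, $L$ is essentially surjective because $F$ is. ∎

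## 6. Eilenberg-Moore Objects and Replacement

For a small univalent $\mathsf B$, the objects of $\mathsf{EM}(\mathsf B)$ lie in $\mathcal U^+$. We now determine when this increase can be avoided, by this or by any other construction. The answer is the restriction to 2-types of the replacement principle of [Rij17].

**Definition 6.1.** The universe $\mathcal U$ satisfies **replacement for 2-types** if every locally small 2-type $X:\mathcal U^+$ that admits a surjection from a small 2-type is small.

The main step is to recover $X$ from any conservative resolutions of the monads in Example 3.5.

**Lemma 6.2.** *Let $p:I\to X$ be a surjection from a small 2-type to a locally small 2-type. Suppose that $\mathsf M(p)$ embeds in a small univalent bicategory $\mathsf C$ in which each $e_i$ merely has a conservative resolution. Then $X$ is small.*

*Proof.* Let $J$ be the embedding. It gives an identity-on-objects embedding from $\mathsf M(p)$ to the bicategory with objects $I$ and hom-categories $\mathsf C(Ji,Jj)$. This has an identity-on-objects pseudoinverse by Lemma 2.5(2). We use it to regard 1-cells $Ji\to Jj$ as 1-cells of $\mathsf M(p)$, and we omit $J$ from the notation.

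Let $T$ be the type of pairs consisting of $i:I$ and a conservative resolution of $e_i$ in $\mathsf C$. It is small, and the projection $T\to I$ is surjective. For $t:T$, write the components as
$$l_t:i_t\to a_t,\qquad r_t:a_t\to i_t,\qquad\eta_t,\qquad\varepsilon_t.$$
The action of an algebra for an idempotent monad is invertible. Hence $\varepsilon_t\rhd r_t$ is invertible, and by conservativity so is $\varepsilon_t$.

Let $\mathsf A$ be the bicategory with objects $T$ and hom-categories $\mathsf C(a_t,a_u)$. Let $\mathsf Y$ be the full subbicategory of $\mathsf C$ on the objects merely equal to some $a_t$. Then $\mathsf Y$ is small and univalent, and $t\mapsto a_t$ is a weak biequivalence $\mathsf A\to\mathsf Y$. We construct a second weak biequivalence $\mathsf A\to\Pi(X)$.

Define a lax functor $\Phi:\mathsf A\to\mathsf M(p)$ by
$$\Phi(t)=i_t,\qquad\Phi(h)=l_t\cdot h\cdot r_u\quad\text{for }h:a_t\to a_u.$$
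Its identitor is $\eta_t$, and its compositor $\Phi h\cdot\Phi k\Rightarrow\Phi(h\cdot k)$ applies $\varepsilon_u$ in the middle. The associativity axiom is the interchange law, and the unit axioms are the triangle equalities. Every 2-cell of $\Pi(X)$ is invertible, so the composite
$$\Psi:\mathsf A\xrightarrow{\ \Phi\ }\mathsf M(p)\xrightarrow{\ |-|\ }\Pi(X)$$
is a pseudofunctor. It is surjective on objects, because $T\to I$ and $p$ are surjective.

The functors $-\cdot r_u$ and $l_t\cdot-$ are right adjoint to $-\cdot l_u$ and $r_t\cdot-$, respectively. The counits are whiskerings of $\varepsilon_u$ and $\varepsilon_t$, so they are invertible. Hence both right adjoints are fully faithful, and $\Phi$ is fully faithful on hom-categories.

Its essential image consists of the ordinary 1-cells. Indeed, $\varepsilon_t$ gives $e_{i_t}\cdot\Phi h\cong\Phi h$, so $\Phi h$ is ordinary. Conversely, for ordinary $f:i_t\to i_u$ we have
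$$f\cong e_{i_t}\cdot f\cdot e_{i_u}\cong\Phi(r_t\cdot f\cdot l_u).$$
On ordinary 1-cells, $|{-}|$ is an equivalence onto the corresponding hom-category of $\Pi(X)$. Thus $\Psi$ is a weak biequivalence.

Corollary 5.4 now gives $X\simeq\mathsf{RC}(\mathsf A)_0\simeq\mathsf Y_0$, which is small. ∎

**Theorem 6.3.** *The following are equivalent.*

1. *The universe $\mathcal U$ satisfies replacement for 2-types.*
2. *For every small univalent $\mathsf B$, the bicategory $\mathsf{EM}(\mathsf B)$ is small.*
3. *Every small univalent bicategory merely embeds in a small univalent bicategory with Eilenberg-Moore objects.*
4. *Every small univalent $\mathsf B$ merely embeds in a small univalent bicategory in which each idempotent monad of $\mathsf B$ merely has a conservative resolution.*

*The versions of (2) and (3) for Kleisli objects are equivalent to these as well.*

*Proof.* Assume (1). Since $\mathsf{EM}(\mathsf B)$ is univalent and locally small, its objects form a locally small 2-type. By definition, this type admits a surjection from the type of monads in $\mathsf B$, which is a small 2-type. This gives (2).

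Statement (2) implies (3) by Proposition 5.2. Statement (3) implies (4), because Eilenberg-Moore resolutions are conservative. Since smallness is a proposition, (4) implies (1) by Lemma 6.2.

For the last claim, replace $\mathsf B$ by $\mathsf B^{\mathrm{op}}$. ∎

## 7. Independence

We now work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$ and one further inaccessible above them all.

The simplicial model [KL21] interprets types as Kan fibrations. It has univalent universes $V_0\subseteq V_1\subseteq\cdots$, where $V_n$ classifies fibrations with fibers of cardinality less than $\kappa_n$. Each $V_n$ is $\kappa_{n+1}$-small, and it is closed under $\Pi$, $\Sigma$, identity types, finite coproducts, and W-types. The model satisfies excluded middle [KL20]. We shall remove some path components from each $V_n$.

Let $\lambda$ be an infinite cardinal. The group $S$ of even finitely supported permutations of $\lambda$ is simple and nonabelian, of cardinality $\lambda$. Let $G_\lambda$ be its universal central extension. Then $G_\lambda$ is perfect, and every central extension of $G_\lambda$ splits [Mil71, §5]. It has cardinality $\lambda$, since it maps onto $S$ and is a subquotient of the free group on $S$.

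Call a group $H$ **$\lambda$-admissible** if every homomorphism $G_\lambda\to H$ is trivial. Call a Kan complex $\lambda$-admissible if its fundamental groups at all base points are.

**Lemma 7.1.** *Abelian groups, free groups, and groups of cardinality less than $\lambda$ are $\lambda$-admissible. The $\lambda$-admissible groups are closed under subgroups, products, extensions, and quotients by central subgroups.*

*Proof.* An image of $G_\lambda$ is perfect, and abelian and free groups have no nontrivial perfect subgroups.

Let $N$ be a normal subgroup of $G_\lambda$. If its image in $S$ is trivial, then $G_\lambda/N$ maps onto $S$ and has cardinality $\lambda$. Otherwise its image is $S$. Then $G_\lambda/N$ is generated by central elements, so it is abelian and perfect, and hence trivial. This settles groups of cardinality less than $\lambda$.

Closure under subgroups, products, and extensions is immediate. Finally, let $Z$ be central in an admissible group $H$, and let $\varphi:G_\lambda\to H/Z$. The pullback of $H\to H/Z$ along $\varphi$ is a central extension of $G_\lambda$, so it splits. Thus $\varphi$ lifts to $H$, and it is trivial. ∎

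**Lemma 7.2.** *Fix $\lambda$, and let $E\to X$ be a fibration of Kan complexes with admissible fibers.*

1. *If $X$ is admissible, then so is $E$.*
2. *The Kan complex of sections of $E\to X$ is admissible.*
3. *Discrete complexes, path spaces between two points, and suspensions are admissible. So are coproducts and truncations of admissible complexes.*
4. *If $A$ is admissible, then so is the W-type of any family $B$ over $A$.*

*Proof.* (1) At any base point, with fiber $F$, we have an exact sequence
$$\pi_2X\to\pi_1F\to\pi_1E\to\pi_1X,$$
and the image of $\pi_2X$ is central in $\pi_1F$. So $\pi_1E$ is an extension of a subgroup of $\pi_1X$ by a central quotient of $\pi_1F$. Apply Lemma 7.1.

(2) Let $\Gamma_k$ be the complex of sections over the $k$-skeleton of $X$. These form a tower of Kan fibrations, whose limit $\Gamma$ is the complex of all sections. The complex $\Gamma_0$ is a product of fibers of $E$, so it is admissible.

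For $k\ge1$, a fiber of $\Gamma_k\to\Gamma_{k-1}$ is a product, over the nondegenerate $k$-simplices, of complexes of fillers. Each factor is empty or equivalent to a $k$-fold loop space of a fiber of $E$. Such a product has abelian fundamental groups. By (1) and induction, every $\Gamma_k$ is admissible.

At any base point of $\Gamma$, we have the Milnor exact sequence [BK72, IX.3.1]
$$1\to{\lim_k}^1\,\pi_2\Gamma_k\to\pi_1\Gamma\to\lim_k\pi_1\Gamma_k\to1.$$
The group on the left is abelian. The group on the right is a subgroup of a product of admissible groups. Hence $\pi_1\Gamma$ is admissible.

(3) The fundamental groups of the first three kinds of complex are trivial, abelian, and free, respectively. Coproducts and truncations introduce no new nontrivial fundamental groups.

(4) Let $W$ be the W-type, and let $W'$ be the union of its admissible components. By (1) and (2), the complex $\sum_{a:A}(B(a)\to W')$ is admissible. It is a union of components of $\sum_{a:A}(B(a)\to W)\simeq W$. So $W'$ is closed under the constructor, and induction gives $W'=W$. ∎

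**Theorem 7.3.** *There is a model of univalent foundations with W-types and excluded middle, and hence with the propositional resizing axiom, that has the following properties for every $n$.*

1. *The universe $\mathcal U_n$ contains all $\kappa_n$-small sets. Up to equivalence, it is closed under suspensions and all truncations.*
2. *There is a group $G$ in $\mathcal U_n$ such that $\mathsf M_G$ has no embedding in a $\mathcal U_n$-small univalent bicategory in which $e$ has a conservative resolution.*

*Consequently, for each universe, the statements of Theorem 6.3 can be neither proved nor refuted, even with excluded middle.*

*Proof.* Put $\lambda_0=\omega$ and $\lambda_{n+1}=\kappa_n$. Admissibility is invariant under homotopy equivalence. We can therefore define $\mathcal U_n\subseteq V_n$ as the union of those components whose vertices classify $\lambda_n$-admissible complexes. Passing to a union of components does not change path spaces, so $\mathcal U_n$ is a univalent universe.

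A map into $V_n$ factors through $\mathcal U_n$ exactly when the fibration it classifies has admissible fibers over all vertices. The type formers commute with restriction to a vertex of the context. So by Lemma 7.2, the operations on codes in $V_n$ restrict to $\mathcal U_n$, and they keep their equations. The same lemma gives (1). Excluded middle is inherited, and double negation then serves as propositional truncation.

Next we check that the $\mathcal U_n$ form a hierarchy. A $\kappa_n$-small complex has fundamental groups of cardinality less than $\kappa_n=\lambda_{n+1}$. Hence $\mathcal U_n\subseteq\mathcal U_{n+1}$ by Lemma 7.1. By univalence, the fundamental group of $\mathcal U_n$ at $X$ consists of the homotopy classes of self-equivalences of $X$. This group also has cardinality less than $\kappa_n$, because $\kappa_n$ is inaccessible. So $\mathcal U_n$ is itself $\lambda_{n+1}$-admissible and $\kappa_{n+1}$-small, and it has a code in $\mathcal U_{n+1}$.

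For (2), take $G=G_{\lambda_n}$. As a discrete complex of cardinality $\lambda_n<\kappa_n$, it is a group in $\mathcal U_n$. If an embedding as in (2) existed, then $BG$ would be $\mathcal U_n$-small by Lemma 6.2. But $\pi_1BG\cong G$ is not $\lambda_n$-admissible, since its identity homomorphism is nontrivial. Thus the statements of Theorem 6.3 fail for every $\mathcal U_n$.

In the original simplicial model they hold for every $V_n$. Indeed, suppose that $X$ has a surjection from a $\kappa_n$-small complex and that its path spaces are equivalent to $\kappa_n$-small complexes. Then $\pi_0X$ and all homotopy groups of $X$ have cardinality less than $\kappa_n$. So a minimal Kan complex equivalent to $X$ is $\kappa_n$-small. Since smallness is a proposition, this verification over vertices suffices in any context. ∎

## 8. Conclusion

We removed the hypothesis on Eilenberg-Moore objects from the theorem that monads come from adjunctions, by passing to a univalent extension of the same size. Eilenberg-Moore objects themselves can be added freely one universe higher. Avoiding that increase is equivalent to replacement for 2-types, which is independent at every level. In particular, the same-universe construction of Kleisli objects in [Wei25] has no counterpart for arbitrary univalent bicategories, even if we allow extensions.

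There are several ways to continue. One is to formalize Sections 2–6 in a proof assistant that checks universe levels. Another is to develop wreaths [LS02] using Theorem 5.3. We also do not claim a universal property for $\mathsf{Res}(\mathsf B)$, and it would be useful to have a small univalent extension that is free on a choice of resolutions.
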